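\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
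\title[Completeness of Bethe ansatz for quantum toroidal $\mathfrak{gl}_1$]
{Higher $TQ$ relations and completeness of Bethe ansatz
for quantum toroidal $\mathfrak{gl}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of the $Q$ operator of quantum toroidal $\gl_1$ on
an arbitrary tensor product of Fock modules. Feigin, Jimbo, Miwa and Mukhin
showed that the eigenvalues satisfy a two-term $TQ$ relation, but this
relation has many other solutions. We supplement it by a finite list of
higher relations, given by sums over reverse plane partitions.

We prove that the enlarged system characterizes the eigenvalues for all
evaluation parameters and for every twist at which the normalized $Q$
operator is regular. We find exactly the twists at which Bethe roots go to
infinity. Away from them, eigenvalues and solutions have the same
multiplicities. If moreover the twist is non-zero and the evaluation
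parameters are non-resonant, for instance all equal, then the system is a
presentation of the Bethe algebra and all eigenspaces are one-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

Solving a model by Bethe ansatz takes two steps. First one shows that each
eigenvalue of the transfer matrix produces a solution of a system of
algebraic equations. Then one has to decide which solutions are produced in
this way. The second step is the completeness problem. It is delicate even
for the Heisenberg chain, since the equations have singular solutions, and
only some of them belong to the spectrum. For rational spin chains built from
vector representations, it has been solved by replacing the Bethe equations
with Wronskian or polynomiality conditions \cite{MTV}, \cite{T}, \cite{CLV},
see also \cite{MV}, \cite{GJ}.

The present paper deals with this problem for the quantum toroidal algebra
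$\E$ of type $\gl_1$, whose parameters satisfy $q_1q_2q_3=1$, $q_2=q^2$.
Let $W=\F(v_1)\otimes\cdots\otimes\F(v_N)$ be a tensor product of Fock
modules, let $p$ be the twist parameter, and set
\begin{align*}
z=pq^N,\qquad \phi(u)=\prod_{a=1}^N(1-u/v_a).
\end{align*}
Feigin, Jimbo, Miwa and Mukhin \cite{FJMM2} expressed all transfer matrices
on $W$ through a single $Q$ operator. On the subspace $W_{-k}$ of principal
degree $-k$, its eigenvalues are polynomials $Q(u)$ of degree at most $k$.
Their main theorem states that the roots of $Q(u)$ obey the Bethe equations,
because
\begin{align}\label{TQ}
\cT(u)Q(u)=\phi(q_2u)\prod_{s=1}^3Q(q_s^{-1}u)
+z\,\phi(u)\prod_{s=1}^3Q(q_su)
\end{align}
for some polynomial $\cT(u)$. There $p$ is a formal variable, and the
equality $\deg Q=k$ is left as a conjecture.

Relation \eqref{TQ} does not determine the spectrum. For example, it holds
for the cubic polynomial with roots $\zeta,q_1\zeta,q_1q_2\zeta$, whatever
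$\zeta$ is, since both terms on the right vanish at each root.

For generic parameters the answer has long been expected. Bethe vectors were
constructed in \cite{FJMM1}, where it is suggested that completeness for
generic $p$ should follow by deforming the solutions at $p=0$. For $N=1$ and
$k\le21$ this deformation was recently carried out numerically \cite{PZZ}.
Aganagic and Okounkov \cite{AO} obtained Bethe vectors and Bethe equations
for all Nakajima varieties from quasimap counts. The $Q\widetilde Q$ system
of \cite{FH} and the toroidal opers of \cite{KZ} reformulate the Bethe
equations under non-degeneracy assumptions. The representation theory behind
the $Q$ operator was developed further in \cite{N}. To our knowledge, no
criterion for a polynomial to be an eigenvalue was available for all values
of the parameters. Our aim is to give one.

For a function $F(u)$ we write $F_{i,j}(u)=F(q_3^iq_1^ju)$. Given a
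polynomial $Q$ with $Q(0)=1$, a partition $\mu\ne\emptyset$ and an integer
$n\ge1$, we set
\begin{align}
\beta&=\phi\,\frac{Q_{0,1}Q_{1,0}}{Q\,Q_{1,1}}\,,\notag\\
T_{\mu,n}&=Q\prod_{(i,j)\in\mathrm{Cor}(\mu)}Q_{i+n,j+n}\cdot
\sum_{\pi}\prod_{(i,j)\in\mu}
z^{\pi_{ij}}\beta_{i-1+\pi_{ij},\,j-1+\pi_{ij}}\,.\label{T}
\end{align}
Here $\mathrm{Cor}(\mu)$ is the set of removable nodes of $\mu$, and $\pi$
runs over the maps $\mu\to\{0,\dots,n\}$ which weakly increase along rows and
columns. We call $Q$ \emph{admissible} if
\begin{align}\label{adm}
\text{$T_{\mu,n}$ is a polynomial whenever }\
\mu_1+\ell(\mu)+n\le\deg Q+2 .
\end{align}
The case $\mu=(1)$, $n=1$ is relation \eqref{TQ}.

We show that the normalized $Q$ operator on $W_{-k}$ is rational in $p$, with
poles exactly where $(pq^N)^m=1$ for some $1\le m\le k$. Our main result is
that, for every other $p$ and all $v_1,\dots,v_N\in\C^\times$, its set of
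eigenvalues is
\begin{align*}
\bigl\{\,Q\text{ admissible}\ \bigm|\
\deg Q\le k,\ (pq^{-N})^{k-\deg Q}=1\,\bigr\}.
\end{align*}
Moreover, the multiplicity of an eigenvalue of degree $k$ equals its
multiplicity as a solution of \eqref{adm}, see Theorem \ref{thm:main}. In
particular the conjecture $\deg Q=k$ is true for formal $p$, and for
numerical $p$ it fails exactly when $(pq^{-N})^m=1$ for some $1\le m\le k$.

Suppose in addition that $p\ne0$ and that no ratio $v_a/v_b$ equals
$q_3^iq_1^j$ with $i,j\ge1$. Then we prove that each admissible $Q$ of degree
$k$ has a unique eigenvector up to a scalar, and that its generalized
eigenspace is the regular representation of the local algebra of \eqref{adm},
see Theorem \ref{thm:reg}. This is a toroidal analog of the results of
\cite{MTV}. For resonant $v_a$ the uniqueness can fail, and we do not
determine the module structure in that case. Neither do we compute the
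multiplicities of the exceptional eigenvalues of degree less than $k$.

The main idea is as follows. Conditions \eqref{adm} involve only finite jets
of $\phi$ at finitely many points. We may enlarge $N$ by adding factors
$\F(v)$ with $v=\infty$, and then these jets become independent variables.
A change of the twist can be compensated by rescaling them. In this way any
solution is carried to an arbitrarily small neighborhood of $p=0$, without
changing the local structure of the scheme of solutions. At $p=0$ the number
of solutions is controlled by the cohomology of Spaltenstein varieties
\cite{B}, \cite{BO}.

The plan of the paper is the following. Section \ref{sec:Q} concerns the
dependence of the $Q$ operator on the parameters. In Section \ref{sec:nd} we
treat non-degenerate solutions of the Bethe equations. Section
\ref{sec:higher} studies the scheme defined by \eqref{adm}. The main theorems
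are proved in Section \ref{sec:Bethe}. Two longer proofs are placed in the
Appendix.

\section{The $Q$ operator}\label{sec:Q}

In this section we recall the $Q$ operator and extend it to numerical values
of $p$ and to $v_a=\infty$.

\subsection{Notation}
We follow the conventions of \cite{FJMM2} and the numbering of its arXiv
version. In particular $q_1^lq_2^mq_3^n=1$ only if $l=m=n$, so that
$\Gamma=\{q_3^iq_1^j\mid i,j\in\Z\}$ is a free abelian group of rank two.
Tensor products are taken with the coproduct $\Delta^\perp$.
Let $\B^\perp=\B^\perp_-\B^\perp_0\B^\perp_+$ be the Borel subalgebra, and
let $M=M^+(1)$ be the positive fundamental module, with highest
$\ell$-weight vector $m_0$. The operator $d^\perp$ counts the principal
degree. We use the following facts from \cite[Sections 4.3 and 5]{FJMM2}.
\begin{enumerate}
\item On $M$ we have $C^\perp=1$, and each $h_r$, $r>0$, has only one
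eigenvalue.
\item The universal $R$ matrix has total degree zero and factors as
$q^{t_\infty}\cR_+\cR_0\cR_-$, with first tensor components in
$\B^\perp_+$, $\B^\perp_0$, $\B^\perp_-$. Each factor has finitely many terms
with a given bidegree of the first component, and the power of $u$ records
its homogeneous degree. At $u=0$ we have $\cR_+=\cR_0=1$. On $M\otimes W$ the
factor $q^{t_\infty}$ acts as $q^{-Nd^\perp}\otimes1$.
\item Let $\Rb_W(u)$ be the $R$ matrix on $M\otimes W$, normalized to fix the
product of the highest $\ell$-weight vectors. Then
$\Rb_W(u)=\Rb_{\F(v_N)}(u)\cdots\Rb_{\F(v_1)}(u)$.
\item On $W_{-k}$, the formal series
$Q(u;p)=\Tr_M\bigl(p^{-d^\perp}\Rb_W(u)\bigr)$ in $p$ is a polynomial in $u$
of degree at most $k$ with commuting coefficients. It satisfies \eqref{TQ}
with an operator $\cT(u)$ which is polynomial in $u$.
\end{enumerate}
We fix $k\ge1$ and set
\begin{align*}
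\bQ(u)=\frac{Q(u;p)}{\Tr_M z^{-d^\perp}}\,,\qquad
\Omega=\{z\in\C\mid z^m\ne1\ (1\le m\le k)\},\qquad y_a=v_a^{-1}.
\end{align*}
The dimension $d_N$ of $W_{-k}$ is the number of $N$-tuples of partitions
$\bla=(\la^{(1)},\dots,\la^{(N)})$ of total size $k$. We denote by $\sP_n$
the affine space of polynomials of degree at most $n$ with constant term $1$,
and by $\sP_n^\circ$ the subset where the degree is $n$.

\subsection{Rationality}
Set $\tau(x)=\Tr_M(z^{-d^\perp}x)/\Tr_Mz^{-d^\perp}$. Let $\B^{(m)}$ be the
span of the products $x_-x_0x_+$, where $x_\pm\in\B^\perp_\pm$ have principal
degrees $\pm j$ with $j\le m$, and $x_0$ is a polynomial in the $h_r$, $r>0$.
Here we put $C^\perp=1$.

\begin{lem}\label{lem:trace}
The products $x_+x_0x_-$ in the opposite order also belong to $\B^{(m)}$. We
have $\tau(\B^{(m)})\subset\C[z,(1-z)^{-1},\dots,(1-z^m)^{-1}]$.
\end{lem}
\begin{proof}
For $m=0$ we have $\tau(x_0)\in\C$ by (1). Let $x_\pm$ have degrees $\pm m$,
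$m>0$. In $\E$ they are combinations of products of $m$ generators $e_n$,
respectively $f_n$, and $[e_n,f_{n'}]$ is a Cartan element. By uniqueness of
the triangular decomposition, $[x_+,x_-]\in\B^{(m-1)}$. Also
$\operatorname{ad}h_r$ preserves $\B^\perp_\pm$ and the principal degree.
This gives the first assertion. Next,
$\tau(x_-x_0x_+)=z^m\tau(x_0x_+x_-)$ by cyclicity of the trace, whence
\begin{align*}
(1-z^m)\,\tau(x_-x_0x_+)
=z^m\tau\bigl([x_0,x_-]x_+\bigr)+z^m\tau\bigl(x_0[x_+,x_-]\bigr).
\end{align*}
We conclude by induction on $m$ and on the degree of the polynomial $x_0$.
\end{proof}

The module $\F(v)$ is the pullback of $\F(1)$ by the grading automorphism.
Hence we may identify all $\F(v)$ with one vector space $\F$, in such a way
that $\Rb_{\F(v)}(u)=\Rb_{\F(1)}(u/v)$.

\begin{prop}\label{prop:rat}
The matrix entries of $\bQ(u)$ on $W_{-k}$ are polynomials in
$u,y_1,\dots,y_N$ whose coefficients are rational functions of $z$, regular
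on $\Omega$. We have $\bQ(0)=1$.
\end{prop}
\begin{proof}
The second component of $\cR_-$ raises the principal degree. On $W_{-k}$ it
can do so by at most $k$. Thus, for fixed $v_a$, the coefficient of $u^n$ in
a matrix entry of $\bQ(u)$ lies in $\tau(\B^{(k)})$. By (3) it is a
homogeneous polynomial of degree $n$ in the $y_a$, and Lemma \ref{lem:trace}
applies. For $u=0$ only the term $1$ of $\cR_-$ contributes to the trace.
\end{proof}

From now on $z\in\Omega$ is a number. By an \emph{eigenvalue} we mean a
polynomial $Q\in\sP_k$ such that $\bQ(u)w=Q(u)w$ for some non-zero
$w\in W_{-k}$. We denote its generalized eigenspace by $W_{-k}[Q]$. Since
$\bQ(0)=1$, the coefficients of $\cT(u)$ are polynomials in those of
$\bQ(u)$, $\phi$ and in $z$. Hence \eqref{TQ} holds for every eigenvalue
when $v_1,\dots,v_N\in\C^\times$.

\subsection{Special values of the parameters}
Proposition \ref{prop:rat} allows some $y_a$ to vanish. Thus
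$\phi=\prod_a(1-y_au)$ may be any element of $\sP_N$.

\begin{lem}\label{lem:pad}
(i) The eigenvalues and their multiplicities depend only on
$(\phi,z)\in\sP_N\times\Omega$.

(ii) Let $W'=W\otimes\F^{\otimes N'}$, with the same $z$ and with $y_a=0$ for
$a>N$. For $Q\in\sP^\circ_k$ there is an isomorphism
$W'_{-k}[Q]\simeq W_{-k}[Q]$ commuting with $\bQ(u)$.

(iii) If $z=0$ and $N\ge k$, then $\prod_{a=1}^k(1-q_2y_au)$ is an
eigenvalue.
\end{lem}
\begin{proof}
(i) By continuity we may assume that all $y_a\ne0$. Up to a scalar which is
symmetric in the $v_a$, the operator $Q(u;p)$ is the action of a universal
series with coefficients in $\E$. So its spectrum depends only on the
composition factors of $W$. These do not depend on the order of the tensor
factors, by \cite[Lemma 3.3, Proposition 3.5]{FJMM2}.

(ii) By (2), $\Rb_{\F(1)}(0)$ is $q^{-d^\perp}\otimes1$ plus terms which raise
the degree in $\F$. Hence $\bQ(u)$ is block triangular on
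$\bigoplus_jW_{-k+j}\otimes(\F^{\otimes N'})_{-j}$, with diagonal blocks
$\bQ(u)\otimes1$. The block with index $j$ has degree at most $k-j$ in $u$.

(iii) At $z=0$ the operator $\bQ(u)$ is the diagonal entry of $\Rb_W(u)$ at
$m_0$. By (3), it cannot lower the total degree of the first $a$ factors, for
any $a$. So it is block triangular with respect to the degrees of the
factors, and its diagonal blocks are tensor products of the operators for
$N=1$. It remains to treat $N=k=1$. Let $L_{w_1,w_2}\in\operatorname{End}M$
be the matrix coefficients of $\Rb_{\F(v)}(u)$, and put
$L=L_{\bra\emptyset,\ket\emptyset}$, $w=f_0\ket\emptyset$. We have
$Lm_0=m_0$ and $Lf_0m_0=qf_0m_0$. The intertwining relations
\cite[(5.9), (5.10)]{FJMM2} give
\begin{align*}
L_{\bra\emptyset,w}=f_0L-qLf_0,\qquad
L_{\bra\emptyset e_1,w}
=u\bigl(L_{\bra\emptyset,w}e_1-qe_1L_{\bra\emptyset,w}\bigr)
+L_{\bra\emptyset,e_1w}.
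\end{align*}
The element $\kappa_1e_1f_0$ acts by $-1$ on $m_0$ and by $q(1-q_2^{-1})v$ on
$\ket\emptyset$. Hence the eigenvalue is
$1+uq(1-q_2)/\bigl(q(1-q_2^{-1})v\bigr)=1-q_2u/v$.
\end{proof}

At certain twists the model has an additional symmetry.

\begin{lem}\label{lem:heis}
Let $v_a\in\C^\times$ and $z\in\Omega$. If $(pq^{-N})^m=1$ with
$1\le m\le k$, then every eigenvalue on $W_{-k+m}$ is an eigenvalue on
$W_{-k}$.
\end{lem}
\begin{proof}
We have $\Delta^\perp h^\perp_m=h^\perp_m\otimes1+(C^\perp)^{-m}\otimes
h^\perp_m$, and $C^\perp=q^{-N}$ on $W$. The intertwining property reads
$[\Rb_W,1\otimes h^\perp_m]=(h^\perp_m\otimes1)\Rb_W
-q^{Nm}\Rb_W(h^\perp_m\otimes1)$. Taking the trace, we get
\begin{align*}
[\bQ(u),h^\perp_m]=(p^m-q^{Nm})\,
\frac{\Tr_M\bigl(p^{-d^\perp}\Rb_W(u)(h^\perp_m\otimes1)\bigr)}
{\Tr_Mz^{-d^\perp}}\,.
\end{align*}
On $W_{-k+m}$ the coefficients of the fraction have entries in
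$\tau(\B^{(k)})$, so they are regular on $\Omega$. Therefore
$h^\perp_m:W_{-k+m}\to W_{-k}$ commutes with $\bQ(u)$ at the given $p$. It is
injective, being multiplication by a non-zero linear form in the bosonic
realization of $W$.
\end{proof}

\section{Non-degenerate solutions}\label{sec:nd}

In this section we prove completeness for generic parameters.

\subsection{The Bethe equations}
We call $Q\in\sP_k^\circ$ \emph{non-degenerate} if its roots
$\zeta_1,\dots,\zeta_k$ are distinct and $\zeta_a\ne q_s\zeta_b$ for all
$a,b,s$. For such $Q$, relation \eqref{TQ} amounts to the equations
\begin{align}\label{BAE}
\phi(q_2\zeta_a)=z\,\phi(\zeta_a)\prod_{b\ne a}S(\zeta_a,\zeta_b),
\qquad S(x,y)=\prod_{s=1}^3\frac{y-q_sx}{y-q_s^{-1}x}\,.
\end{align}
Equivalently, $\beta_{-1,-1}+z\beta$ is regular at each $\zeta_a$. Let
$X_N\subset\sP_k^\circ\times\sP_N\times\C$ be the set of triples $(Q,\phi,z)$
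such that $Q$ is non-degenerate and satisfies \eqref{BAE}.

\begin{lem}\label{lem:irr}
For $N\ge2k$ the variety $X_N$ is irreducible of dimension $N+1$. The triples
for which the roots of $Q$ are distinct modulo $\Gamma$ are dense in $X_N$ in
the classical topology.
\end{lem}
\begin{proof}
The $2k$ points $\zeta_a,q_2\zeta_a$ are distinct and non-zero. So
\eqref{BAE} imposes $k$ independent affine conditions on $\phi$, and $X_N$ is
an affine bundle of rank $N-k$ over the set of pairs $(Q,z)$ with $Q$
non-degenerate.
\end{proof}

For an $N$-tuple of partitions $\bla$ of total size $k$, set
\begin{align*}
Q_\bla(u)=\prod_{a=1}^N\prod_{(i,j)\in\la^{(a)}}(1-q_3^{-i}q_1^{-j}y_au).
\end{align*}
The next lemma carries out the deformation suggested in \cite{FJMM1}. For
$N=1$, the leading terms of the deformed roots were also found in \cite{PZZ}.

\begin{lem}\label{lem:deform}
Let $v_1,\dots,v_N\in\C^\times$ be distinct modulo $\Gamma$. For each $\bla$
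and small $z\ne0$ there is a non-degenerate solution of \eqref{BAE} which
tends to $Q_\bla$ as $z\to0$.
\end{lem}
\begin{proof}
We suppress the index $a$. For $(i,j)\in\la$ we look for a root
\begin{align*}
vq_3^iq_1^j\,(1+c_{i,j}z^{w_{i,j}}),\qquad
w_{i,j}=\#\{(i',j')\in\la\mid i'\ge i,\ j'\ge j\},
\end{align*}
with $c_{i,j}\in\C^\times$. Outside $\la$ we put $c_{i,j}=1$, $w_{i,j}=0$.
Consider the two terms of \eqref{TQ} at this root. The factors which vanish
at $z=0$ come from the nodes $(i-1,j)$, $(i,j-1)$, $(i+1,j+1)$ in the first
term and $(i+1,j)$, $(i,j+1)$, $(i-1,j-1)$ in the second. For $i=j=1$ the
factor $\phi(q_2u)$ vanishes as well. Since $w$ strictly decreases along rows
and columns, the factor attached to two nodes has leading term
$\mathrm{const}\cdot cz^w$, taken at the node farther from $(1,1)$. As
$w_{i,j}+w_{i+1,j+1}-w_{i+1,j}-w_{i,j+1}=1$, the equation becomes
\begin{align*}
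\frac{c_{i,j}\,c_{i+1,j+1}}{c_{i+1,j}\,c_{i,j+1}}=\gamma_{i,j}+O(z),
\end{align*}
with constants $\gamma_{i,j}\ne0$ and a holomorphic remainder. The left hand
sides define an automorphism of the torus $(\C^\times)^k$, so the implicit
function theorem applies. The solution is non-degenerate because neighboring
nodes have different exponents $w$.
\end{proof}

\subsection{The generic spectrum}

\begin{prop}\label{prop:generic}
(i) If $(Q,\phi,z)\in X_N$ and $z\in\Omega$, then $Q$ is an eigenvalue.

(ii) For $(\phi,z)$ in a non-empty Zariski open subset of
$\sP_N\times\Omega$, there are $d_N$ distinct eigenvalues, and they are
non-degenerate solutions of \eqref{BAE}.

(iii) For $z=0$ the eigenvalues are the polynomials $Q_\bla$.
\end{prop}
\begin{proof}
For (i) we may assume $N\ge2k$, by Lemma \ref{lem:pad} (ii). Let $\Sigma$ be
the set of $(Q,\phi,z)\in\sP_k\times\sP_N\times\Omega$ such that $Q$ is an
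eigenvalue. It is Zariski closed and finite over $\sP_N\times\Omega$. Since
eigenvalues of commuting matrices vary continuously, it has dimension $N+1$
at each point. By Lemma \ref{lem:pad} (iii), it has a point at which $Q$ is
non-degenerate and $\deg\phi=N$. A neighborhood of this point in $\Sigma$
lies in $X_N$, by \eqref{TQ}. Now Lemma \ref{lem:irr} shows that $\Sigma$
contains the whole part of $X_N$ over $\Omega$.

By (i) and Lemma \ref{lem:deform}, there are $d_N$ distinct non-degenerate
eigenvalues for some $(\phi,z)$ with $\deg\phi=N$. This is an open condition,
which proves (ii). Letting $z\to0$ gives (iii) for a dense set of $\phi$,
hence for all $\phi$.
\end{proof}

\section{Higher $TQ$ relations}\label{sec:higher}

This section is devoted to conditions \eqref{adm}. We show that they are
equations for the closure of $X_N$ when $N$ is large.

\subsection{Cancellation of poles}
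The argument below is of the kind familiar from the analytic Bethe ansatz,
see e.g.\ \cite{FR}.

\begin{prop}\label{prop:poles}
If $(Q,\phi,z)\in X_N$, or if $Q$ is an eigenvalue of any degree, then all
$T_{\mu,n}$ are polynomials.
\end{prop}
\begin{proof}
For fixed $k,N,\mu,n$, the Taylor coefficients of $T_{\mu,n}$ at $u=0$ are
continuous in $(Q,\phi,z)$, and its degree is bounded. So polynomiality is
preserved under limits. By Proposition \ref{prop:generic} (ii) and Lemma
\ref{lem:irr}, applied with a larger $N$ if necessary, it suffices to treat a
solution of \eqref{BAE} whose roots are distinct modulo $\Gamma$.

Let $Q_{a,b}(u_0)=0$. This zero is simple, and no other $Q_{i,j}$ vanishes at
$u_0$. The function $Q_{a,b}$ occurs in the denominators of $\beta_{a-1,b-1}$,
$\beta_{a,b}$ and in the numerators of $\beta_{a-1,b}$, $\beta_{a,b-1}$. A term
of the sum in \eqref{T} contains each $\beta_{i,j}$ at most once. If it
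contains the first two of these four, then they come from nodes $(i,j)$,
$(i+1,j+1)$ with equal entries, and it contains the last two as well. Hence a
term which is singular at $u_0$ contains exactly one of the first two and
none of the last two. Its pole is simple, so we may assume that $Q_{a,b}$ does
not occur in the factor in front of the sum.

Suppose that the node $(i,j)$ contributes $\beta_{a-1,b-1}$ to a singular
term. Those of the nodes $(i+1,j)$, $(i,j+1)$ which lie in $\mu$ have strictly
larger entries. Moreover $\pi_{ij}<n$, since otherwise $(i,j)$ is removable
and $(a,b)=(i+n,j+n)$. Thus $\pi_{ij}$ can be increased by one. In the same
way, if $(i,j)$ contributes $\beta_{a,b}$, then $\pi_{ij}$ can be decreased by
one, because $(a,b)\ne(0,0)$. So the singular terms come in pairs. The sum of
a pair is a regular function times $\beta_{a-1,b-1}+z\beta_{a,b}$, which is
regular at $u_0$ by \eqref{BAE}.
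\end{proof}

\subsection{The scheme of solutions}
For $Q\in\sP^\circ_k$ set
\begin{align*}
D_Q=\prod_{0\le i,j\le k+1}Q_{i,j},\qquad
\Pi_Q=\prod_{|i|,|j|\le k+1}Q_{i,j},\qquad n_0=\deg\Pi_Q=k(2k+3)^2.
\end{align*}
Let $\mu_1+\ell(\mu)+n\le k+2$. As we have just seen, each $Q_{i,j}$ has
exponent at least $-1$ in each term of \eqref{T}. So $D_QT_{\mu,n}$ is a
polynomial in $z$ and in $Q_{i,j},\phi_{i,j}$, $0\le i,j\le k+1$. Let
\begin{align*}
Z_N\subset\sP^\circ_k\times\sP_N\times\C
\end{align*}
be the subscheme on which the remainders of all these polynomials modulo $D_Q$
vanish. Its fiber $Z(\phi,z)\subset\sP_k^\circ$ does not depend on the choice
of $N\ge\deg\phi$. The points of the fiber are the admissible polynomials of
degree $k$. We denote by $\cO_Q$ the local algebra of $Z(\phi,z)$ at $Q$.

Since $D_Q$ divides $(\Pi_Q)_{i,j}$ for $0\le i,j\le k+1$, the equations of
$Z_N$ involve $\phi$ only through its class modulo $\Pi_Q$.

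\begin{prop}\label{prop:zero}
If $\deg\phi=N$, then $\dim\C[Z(\phi,0)]\le d_N$.
\end{prop}
The proof is given in Appendix \ref{app:zero}. The following lemma reduces an
arbitrary twist to this case.

\begin{lem}\label{lem:gauge}
Let $N>n_0$ and $x=(Q,\phi,z)\in Z_N$. There are a neighborhood $U$ of $Q$ and
biholomorphic maps $\Theta_t$, $t\in\C^\times$, of $U\times\sP_N\times\C$ onto
itself, which preserve the first coordinate and the subscheme $Z_N$, such that
\begin{align*}
\lim_{t\to0}\Theta_t(x)=(Q,\phi_0,0),\qquad\deg\phi_0=N.
\end{align*}
\end{lem}
\begin{proof}
Choose a function $\nu$ from the set of roots of $\Pi_Q$ to $\Z_{>0}$ such
that $\nu(q_3^iq_1^j\zeta)=\nu(\zeta)-i$ whenever both sides are defined. This
is possible because $\Gamma$ is freely generated by $q_3,q_1$. For $Q'$ near
$Q$, the algebra $\C[u]/(\Pi_{Q'})$ splits holomorphically into factors
labeled by the distinct roots $\zeta$ of $\Pi_Q$. Let $t^\nu$ be the element
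equal to $t^{\nu(\zeta)}$ in the factor $\zeta$. Each $\phi'\in\sP_N$ is
uniquely written as $\Pi_{Q'}\sigma+u\rho$, where $\sigma\in\sP_{N-n_0}$ and
$\deg\rho<n_0$. Let $\rho_t$ be the polynomial of degree less than $n_0$
representing $t^\nu\rho$, and set
\begin{align*}
\Theta_t(Q',\phi',z')
=\bigl(Q',\ \Pi_{Q'}\cdot(\sigma+\alpha u^{N-n_0})+u\rho_t,\ tz'\bigr).
\end{align*}
We choose the constant $\alpha$ so that $\sigma+\alpha u^{N-n_0}$ has degree
$N-n_0$ at the point $x$. Then $\Theta_t$ is biholomorphic and has the
required limit.

Modulo $\Pi_{Q'}$, this map multiplies $\phi'$ by $t^\nu$. In the factor of
$\C[u]/(D_{Q'})$ labeled by a root $\zeta$ of $D_Q$, it therefore multiplies
$\phi'_{i,j}$ by $t^{\nu(\zeta)-i}$. The contribution of a node $(i,j)$ to
\eqref{T} is multiplied by
$t^{\pi_{ij}}\,t^{\nu(\zeta)-(i-1+\pi_{ij})}$, which does not depend on $\pi$.
So the class of $D_{Q'}T_{\mu,n}$ is multiplied by a unit, and the ideal of
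$Z_N$ is preserved.
\end{proof}

\begin{thm}\label{thm:CM}
For $N>n_0$ the scheme $Z_N$ is reduced and Cohen--Macaulay, and it is the
closure of $X_N$.
\end{thm}
\begin{proof}
We have $X_N\subset Z_N$ by Proposition \ref{prop:poles}. Conversely, a point
of $Z_N$ with non-degenerate $Q$ lies in $X_N$. So we must show that, near
each of its points, $Z_N$ is reduced and Cohen--Macaulay, and the points with
non-degenerate $Q$ are dense. By Lemma \ref{lem:gauge}, it is enough to do
this near the fiber over $b_0=(\phi_0,0)$, where $\deg\phi_0=N$.

This fiber is finite by Proposition \ref{prop:zero}. Hence a neighborhood $Z'$
of it in $Z_N$ is finite over a small ball $B$ around $b_0$. By Nakayama's
lemma, the direct image of $\cO_{Z'}$ is a quotient of $\cO_B^{\,d_N}$. By
Proposition \ref{prop:generic} (iii), all eigenvalues at $b_0$ have degree $k$.
So the eigenvalues at any $b$ near $b_0$ give points of $Z'$, by Proposition
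\ref{prop:poles} and continuity. For generic $b$ these are $d_N$ distinct
points with non-degenerate $Q$. Thus the quotient has rank $d_N$, and it is
all of $\cO_B^{\,d_N}$.

It follows that $Z'$ is finite and flat over $B$, and that its generic fiber
is reduced and consists of those $d_N$ points. This implies all three
properties.
\end{proof}

\subsection{The non-resonant case}
We call $v_1,\dots,v_N\in\C^\times$ \emph{non-resonant} if
\begin{align}\label{nonres}
v_a/v_b\ne q_3^iq_1^j\qquad(1\le a,b\le N,\ \ i,j\ge1).
\end{align}
Repetitions among the $v_a$ are allowed.

\begin{prop}\label{prop:smooth}
Assume \eqref{nonres}, and let $z\ne0$, $Q\in Z(\phi,z)$ and $N'\ge n_0$. Then
the scheme
\begin{align*}
\cY_0=\{(Q',\eta)\in\sP^\circ_k\times\sP_{N'}\mid(Q',\phi\eta,z)\in Z_{N+N'}\}
\end{align*}
is smooth of dimension $N'$ at $(Q,1)$.
\end{prop}
The proof is given in Appendix \ref{app:smooth}.

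\section{Completeness of Bethe ansatz}\label{sec:Bethe}

\subsection{Eigenvalues}
We are now in a position to describe the spectrum.

\begin{thm}\label{thm:main}
Let $v_1,\dots,v_N\in\C^\times$ be arbitrary, and let $p\in\C$ satisfy
$(pq^N)^m\ne1$ for $1\le m\le k$.

(i) A polynomial $Q$ of degree $k$ with $Q(0)=1$ is an eigenvalue of $\bQ(u)$
on $W_{-k}$ if and only if it is admissible. In this case the coefficients of
$\bQ(u)$ make $W_{-k}[Q]$ an $\cO_Q$ module, and
\begin{align*}
\dim W_{-k}[Q]=\dim\cO_Q.
\end{align*}

(ii) A polynomial $Q$ of degree $k-m$, $m\ge1$, with $Q(0)=1$ is an eigenvalue
on $W_{-k}$ if and only if it is admissible and $(pq^{-N})^m=1$.
\end{thm}
\begin{proof}
We prove (i) for all $(\phi,z)\in\sP_N\times\Omega$. By Lemma \ref{lem:pad}
(ii) we may assume $N>n_0$. Eigenvalues are admissible by Proposition
\ref{prop:poles}. Conversely, a point of $Z_N$ is a limit of points of $X_N$
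by Theorem \ref{thm:CM}, so it gives an eigenvalue by Proposition
\ref{prop:generic} (i).

In particular $Z_N$ has finite fibers over $\sP_N\times\Omega$. It is
Cohen--Macaulay of dimension $N+1$, hence flat there, and it is reduced.
Therefore $\dim\cO_Q$ is the number of points near $Q$ in a generic nearby
fiber. These points are simple eigenvalues by Proposition \ref{prop:generic}
(ii), so their number is also $\dim W_{-k}[Q]$. Finally, clear the powers of
the leading coefficient of $Q$ from the denominators of the equations of
$Z_N$. The coefficients of $\bQ(u)$ satisfy these equations for generic
parameters, where they are diagonalizable, hence for all parameters.

(ii) If $Q$ is admissible, then it is an eigenvalue on $W_{-k+m}$. This follows
from (i) for $m<k$, and it is trivial for $m=k$. So the `if' part follows from
Lemma \ref{lem:heis}. Conversely, let $Q$ be an eigenvalue. It is admissible by
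Proposition \ref{prop:poles}. By Proposition \ref{prop:generic} (ii) it is a
limit of non-degenerate solutions, exactly $m$ of whose roots tend to
infinity. Multiply equations \eqref{BAE} for these roots. We have
$S(x,y)S(y,x)=1$, and as $x\to\infty$ we have $S(x,y)\to1$ and
$\phi(x)/\phi(q_2x)\to q_2^{-N}$. In the limit we obtain
$(zq_2^{-N})^m=1$, that is, $(pq^{-N})^m=1$.
\end{proof}

\begin{cor}\label{cor:count}
Under the assumptions of Theorem \ref{thm:main}, all eigenvalues on $W_{-k}$
have degree $k$ if and only if $(pq^{-N})^m\ne1$ for $1\le m\le k$. In this
case system \eqref{adm} has exactly $\dim W_{-k}$ solutions of degree $k$,
counted with multiplicity.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:heis}.
\end{proof}

\noindent{\it Remark.}\quad
The excluded values of $p$ are true poles of $\bQ(u)$. Indeed, equations
\eqref{BAE} are invariant under $\zeta_a\mapsto\zeta_a^{-1}$,
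$v_a\mapsto q_2/v_a$, $z\mapsto q_2^N/z$. If $z^m=1$ with $1\le m\le k$, then
by Corollary \ref{cor:count} some Bethe root tends to infinity as we approach
the transformed parameters generically. Hence some root tends to zero as we
approach the original ones, and the eigenvalues are unbounded.
\qed

\subsection{Eigenvectors}

\begin{thm}\label{thm:reg}
In the setting of Theorem \ref{thm:main}, assume that $p\ne0$ and that
$v_1,\dots,v_N$ are non-resonant. Let $Q$ be admissible of degree $k$. Then
$\cO_Q$ is a complete intersection, and $W_{-k}[Q]$ is a free $\cO_Q$ module
of rank one. In particular, the eigenvector with eigenvalue $Q$ is unique up
to a scalar.
\end{thm}
\begin{proof}
Take $N'\ge n_0+3$, and consider the germ of $\cY_0$ at $(Q,1)$. It is smooth
by Proposition \ref{prop:smooth}, and it is finite and flat over the germ of
$\sP_{N'}$. The algebra of its special fiber is $\cO_Q$, which is therefore a
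complete intersection. Let $\cY_1$ be the base change of $\cY_0$ under
\begin{align*}
\C^{N'}\to\sP_{N'},\qquad y'\mapsto\eta=\prod_{a}(1-y'_au),
\end{align*}
and let $R$ be its analytic local ring at $(Q,0)$. Then $R$ is a complete
intersection, free of rank $\dim\cO_Q$ over the ring $\C\{y'\}$ of convergent
series.

We claim that $\cY_1$ is smooth at every point $(Q',y')$ where at least $n_0$
of the $y'_a$ are distinct. The equations of $\cY_0$ involve $\eta$ only modulo
$\Pi_{Q'}$. So the image of the tangent space of $\cY_0$ in that of $\sP_{N'}$
contains all multiples of $u\Pi_{Q'}$ of degree at most $N'$. The vectors
$\partial\eta/\partial y'_a=-u\eta/(1-y'_au)$ span $\C[u]/(\Pi_{Q'})$, since,
up to a common unit, $n_0$ of them are linearly independent polynomials of
degree less than $n_0$. Thus the two maps to $\sP_{N'}$ are transversal, which
proves the claim. Consequently the singular locus of $\cY_1$ has codimension at
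least $N'-n_0+1\ge4$. A local complete intersection which is regular in
codimension three is factorial \cite[Exp.~XI, Corollaire 3.14]{G}. Hence $R$
is a unique factorization domain.

Now consider $(W\otimes\F^{\otimes N'})_{-k}$, with the same $z$ and with
parameters $y'$ in the new factors. The generalized eigenspaces whose
eigenvalues are close to $Q$ add up to a holomorphic vector bundle near $y'=0$.
Let $\cW$ be the module of germs of its sections. As in the proof of Theorem
\ref{thm:main}, it is an $R$ module. By Lemma \ref{lem:pad} (ii) we have
$\cW/(y')\cW\simeq W_{-k}[Q]$. So $\cW$ and $R$ are free of the same rank over
$\C\{y'\}$. Hence $\cW$ is a maximal Cohen--Macaulay $R$ module of rank one. It
is then reflexive, and free because $R$ is factorial. Setting $y'=0$ gives
$W_{-k}[Q]\simeq\cO_Q$. The eigenspace corresponds to the socle of $\cO_Q$,
which is one-dimensional.
\end{proof}

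The \emph{Bethe algebra} of $W_{-k}$ is the algebra generated by the
coefficients of $\bQ(u)$. By \cite[Proposition 5.5]{FJMM2}, the other transfer
matrices are expressed through them. Combining Theorem \ref{thm:reg} with
Corollary \ref{cor:count}, we obtain the following.

\begin{cor}
Let $v_1,\dots,v_N$ be non-resonant, $p\ne0$, and $(pq^{\pm N})^m\ne1$ for
$1\le m\le k$. Then the Bethe algebra is isomorphic to $\C[Z(\phi,z)]$, and
$W_{-k}$ is its regular representation. It is a maximal commutative subalgebra
of $\operatorname{End}W_{-k}$, and its eigenlines are in bijection with the
admissible polynomials of degree $k$.
\qed
\end{cor}

\noindent{\it Remark.}\quad
Assumption \eqref{nonres} cannot be dropped. Let $V=\F(v)\otimes\F(q_2v)$, with
highest vector $w_0$. By \cite[Lemma A.1]{FJMM2}, the series
$\sum_{n>0}e_nx^{-n}$ maps the plane $V_{-1}$ to the line spanned by
$(x-q_2v)^{-1}w_0$. So $V_{-1}$ contains a singular $\ell$-weight vector $w$.
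On singular vectors, the factors $\cR_\pm$ do not contribute to the trace.
Hence $w\otimes w_0$ and $w_0\otimes w$ are eigenvectors in $V\otimes V$ with
the same eigenvalue. We do not know whether uniqueness can always be restored
by reordering the tensor factors.
\qed

\appendix
\section{}

We prove here Propositions \ref{prop:zero} and \ref{prop:smooth}.

\subsection{The fiber at $z=0$}\label{app:zero}
We use the following result.

\begin{thm}[\cite{B}, \cite{BO}]\label{thm:BO}
Let $0<s_1,\dots,s_N<m$ be integers, and set
$\delta_r=\sum_a\max(r-s_a,0)$. Let $n_1,\dots,n_m\ge0$ have sum $\delta_m$.
Consider the commutative algebra generated by the coefficients of monic
polynomials $Y_1(x),\dots,Y_m(x)$ of degrees $n_1,\dots,n_m$, with the relations
\begin{align*}
x^{\delta_r}\ \text{ divides }\ Y_{j_1}(x)\cdots Y_{j_r}(x)
\qquad(m\ge j_1>\dots>j_r\ge1).
\end{align*}
Its dimension is the number of $N$-tuples of subsets
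$I_a\subset\{1,\dots,m\}$ such that $|I_a|=m-s_a$ and each $r$ belongs to
exactly $n_r$ of them.
\end{thm}
This algebra is the cohomology ring of a Spaltenstein variety, presented by
elementary symmetric functions, and the $I_a$ are the columns of a
column-strict tableau. A related use of this presentation, for truncated
shifted Yangians, is made in \cite{KTWWY}.

Let $\deg\phi=N$, and let $A$ be a finite dimensional quotient of
$\C[Z(\phi,0)]$. It suffices to show that $\dim A\le d_N$ for every such $A$.
Let $Q\in A[u]$ be the tautological polynomial, and set
$F^\mu=Q\prod_{(i,j)\in\mu}\beta_{i-1,j-1}$.

\begin{lem}\label{lem:F}
We have $F^\mu\in A[u]$ for every partition $\mu$.
\end{lem}
\begin{proof}
We may assume that $A$ is local. We show by induction on $|\mu|$ that $F^\mu$
is regular at a given point $u_0\in\C^\times$. Call $(i,j)\in\Z^2$ marked if
$Q_{i,j}(u_0)$ is not a unit. There are at most $k$ marked points. The rim of
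$\mu$ consists of the $\mu_1+\ell(\mu)-1$ nodes $(i,j)\in\mu$ with
$(i+1,j+1)\notin\mu$.

Suppose that a rim node $(i,j)$ is not marked. Let $\mu^+$ be the part of $\mu$
to the right of column $j$, and $\mu^-$ the part below row $i$. The product of
the $\beta$'s over the remaining $i\times j$ rectangle telescopes, and we get
\begin{align*}
F^\mu=\frac{(F^{\mu^+})_{0,j}\,(F^{\mu^-})_{i,0}}{Q_{i,j}}
\prod_{0\le i'<i,\ 0\le j'<j}\phi_{i',j'}.
\end{align*}
This is regular by induction.

Otherwise, let $n\ge1$ be minimal such that none of the points $(i+n,j+n)$,
$(i,j)\in\mathrm{Cor}(\mu)$, is marked. The smaller values of $n$ provide
$n-1$ distinct marked points outside $\mu$. Hence
$(\mu_1+\ell(\mu)-1)+(n-1)\le k$, and $T_{\mu,n}$ is one of the functions
defining $Z_N$. At $z=0$ it is equal to $F^\mu$ times a unit at $u_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Consider the roots of $\phi$, together with the roots of $Q$ at all points of
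$\operatorname{Spec}A$. Choose representatives $u_\alpha$ of their cosets
modulo $\Gamma$, and an integer $m$, so that each of these roots is
$u_\alpha q_3^iq_1^{i+r}$ with $0<r<m$. Choose $x_\alpha\in\C$ distinct modulo
$\Z$. Over each local factor of $A$, the Weierstrass preparation theorem gives
unique monic polynomials $P_r(x)$, $0\le r\le m$, invertible away from the
points $x_\alpha+i$, such that
\begin{align*}
P_r(x_\alpha+i+\epsilon)\sim Q(u_\alpha q_3^iq_1^{i+r}e^\epsilon)
\qquad\text{for all $\alpha$ and $i\in\Z$}.
\end{align*}
Here $\sim$ means equality up to an invertible power series in $\epsilon$. In
the same way $\phi$ gives polynomials $\varphi_r\in\C[x]$. Let $s_a$ be the
value of $r$ for the root $v_a$, so that $\deg\varphi_r=\#\{a\mid s_a=r\}$.

Write $A=\prod_{\mathbf k}A_{\mathbf k}$, where $A_{\mathbf k}$ collects the
local factors with given degrees $k_r=\deg P_r$. We have $k_0=k_m=0$ and
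$\sum k_r=k$. The coefficients of the $P_r$ generate $A_{\mathbf k}$. Indeed,
they separate its points, and on each local factor $Q$ is recovered from them
by Weierstrass preparation in the opposite direction.

For $1\le r\le m$ set
\begin{align*}
Y_r(x)=\frac{P_r(x)}{P_{r-1}(x+1)}\prod_{s<r}\varphi_s(x),\qquad
\Phi_r(x)=\prod_{l=1}^r\prod_{s\le r-l}\varphi_s(x+l-1).
\end{align*}
Then $\deg\Phi_r=\delta_r$ and $\prod_{l=1}^rY_{r-l+1}(x+l-1)=P_r(x)\Phi_r(x)$.
For $x=x_\alpha+i+\epsilon$ and $u=u_\alpha q_3^iq_1^{i+r}e^\epsilon$, with
$0<r<m$, we have $\beta(u)\sim Y_{r+1}(x)/Y_r(x)$. Hence, if $\mu$ has at most
$r$ rows and $m-r$ columns,
\begin{align}\label{YY}
F^\mu(u)\sim\Phi_r(x)^{-1}\prod_{l=1}^rY_{j_l}(x+l-1),
\qquad j_l=\mu_l+r-l+1.
\end{align}
By Lemma \ref{lem:F}, the right hand side is a polynomial for all
$m\ge j_1>\dots>j_r\ge1$. In particular each $Y_r$ is a monic polynomial, of
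degree $n_r=k_r-k_{r-1}+\#\{a\mid s_a<r\}$. The coefficients of the $Y_r$
generate $A_{\mathbf k}$.

Filter $A_{\mathbf k}$ by giving degree $l$ to the coefficient of $x^{n_r-l}$
in $Y_r$. The remainder of the product in \eqref{YY} modulo $\Phi_r$ vanishes.
The top degree parts of its coefficients are the relations of Theorem
\ref{thm:BO}. So $\dim A_{\mathbf k}$ is at most the number of tuples $(I_a)$
in that theorem.

Subtracting the increasing list of elements of $I_a$ from $(s_a+1,\dots,m)$
gives a partition $\la^{(a)}$, and
$\sum_a|\la^{(a)}|=-\sum_rr(k_r-k_{r-1})=k$. The tuple $\bla$ determines
$(I_a)$, hence $\mathbf k$. Summing over $\mathbf k$, we obtain
$\dim A\le d_N$.
\end{proof}

\subsection{Smoothness}\label{app:smooth}
We shall write the functions $Q_{i,j}$ locally as minors of a product of
$2\times2$ matrices. The formula for $b_{i,j}$ below is an instance of the
Chamber Ansatz \cite{BFZ}. For the description of non-degenerate solutions by
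infinite matrices, see \cite{KZ}.

Let $R$ be a local ring with total ring of fractions $K$, and let $U$ be the
group of upper unitriangular matrices in $GL_{2L}(K)$. Consider elements
$Q_{i,j}\in K^\times$ ($0\le i,j\le L$) and $f_{i,j}\in K$ ($0\le i,j<L$), such
that $Q_{i,j}\in R^\times$ if $i=L$ or $j=L$. Set
\begin{align*}
b_{i,j}=f_{i,j}\frac{Q_{i,j+1}Q_{i+1,j}}{Q_{i,j}Q_{i+1,j+1}}\,,\qquad
E_{i,j}=\begin{pmatrix}Q_{i,j}/Q_{i+1,j+1}&0\\
f_{i,j}&Q_{i+1,j+1}/Q_{i,j}\end{pmatrix}.
\end{align*}
A $2\times2$ matrix with index $(i,j)$ is placed in the rows and columns
$r,r+1$ of $GL_{2L}$, where $r=L+j-i$. Let $H_\circ$ be the diagonal matrix
whose entries are the successive ratios in the sequence
$Q_{L,0},\dots,Q_{L,L},\dots,Q_{0,L}$. Set
\begin{align}\label{H}
H_{i,j}=H_\circ\prod_{(i',j')\ge(i,j)}E_{i',j'}\qquad(0\le i,j<L),
\end{align}
where the order is lexicographic and the indices decrease from left to right.
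Let $\omega_{i,j}$ be the exterior product of the first $r$ columns of
$H_{i,j}$.

The diagonal of $H_{i,j}$ consists of the successive ratios of the $Q$'s along
a lattice path from $(L,0)$ to $(0,L)$. The factor $E_{i,j}$ replaces the
vertex $(i+1,j+1)$ of this path by $(i,j)$. When the diagonal is moved to the
right, $E_{i,j}$ turns into
$\left(\begin{smallmatrix}1&0\\b_{i,j}&1\end{smallmatrix}\right)$. On the
standard basis of $\Lambda^rK^{2L}$, labeled by partitions, such a matrix acts
as the identity plus $b_{i,j}$ times the addition of a node on a fixed diagonal.
Hence the coordinate of $\omega_{i,j}$ labeled by $\mu$ is
\begin{align}\label{omega}
\frac{Q_{i,j}}{Q_{L,0}}\sum_\pi\prod_{(l,l')\in\mu}
b_{\,i+l-1+\pi_{ll'},\ j+l'-1+\pi_{ll'}}\,.
\end{align}
Here $\pi:\mu\to\Z_{\ge0}$ runs over the weakly increasing maps for which all
indices are less than $L$. We call a vector \emph{unimodular} if its
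coordinates lie in $R$ and one of them is a unit.

Given matrices $B_{i,j}\in SL_2(R)$, define $G_{i,j}$ by \eqref{H} with $B$ in
place of $E$. Consider the relations
\begin{align}\label{minor}
f_{i,j}=(B_{i,j})_{21},\qquad Q_{i,j}=Q_{L,0}\,\Delta_r(G_{i,j})
\qquad(0\le i,j<L),
\end{align}
where $\Delta_r$ is the leading principal minor of size $r$.

\begin{lem}\label{lem:frames}
(i) If all $\omega_{i,j}$ are unimodular, then \eqref{minor} holds for some
$B_{i,j}\in SL_2(R)$. In particular $f_{i,j}\in R$.

(ii) If \eqref{minor} holds for some $B_{i,j}\in SL_2(R)$, then all
$\omega_{i,j}$ are unimodular.
\end{lem}
\begin{proof}
For $n\in U$ and $B\in SL_2(K)$, we have $nB\in B'U$ for any $B'\in SL_2(K)$
whose first column is $(B_{11}+n_{r,r+1}B_{21},\,B_{21})$. In both parts we show
by induction that $G_{i,j}U=H_{i,j}U$, which implies the assertions. Write
$H_{i,j}=H'E_{i,j}$, and let $G'$ be the product corresponding to $H'$, so that
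$G'\in GL_{2L}(R)$ and $H'=G'n$ with $n\in U$.

(i) By the observation above,
$\omega_{i,j}=G'\bigl(\mathbf e_1\wedge\dots\wedge\mathbf e_{r-1}\wedge
(\xi\mathbf e_r+f_{i,j}\mathbf e_{r+1})\bigr)$, where
$\xi=(E_{i,j})_{11}+n_{r,r+1}f_{i,j}$. So $(\xi,f_{i,j})$ is unimodular, and we
take for $B_{i,j}$ any matrix in $SL_2(R)$ with this first column.

(ii) We have $G_{i,j}=H'n^{-1}B_{i,j}\in H'B'U$, where $B'$ has first column
$(\xi,f_{i,j})$ for some $\xi$. Comparing the minors $\Delta_r$ gives
$\xi=Q_{i,j}/Q_{i+1,j+1}$. So we may take $B'=E_{i,j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $\A$ be the germ of $\sP^\circ_k\times\sP_N\times\sP_{N'}\times\C$ at
$o=(Q,\phi,1,z)$, with coordinates $(Q',\phi',\eta,z')$. Let $\cY\subset\A$ be
defined by $(Q',\phi'\eta,z')\in Z_{N+N'}$. Since $\deg\phi=N$, the map
$(\phi',\eta)\mapsto\phi'\eta$ is a local isomorphism at $(\phi,1)$. By Theorem
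\ref{thm:CM} and Lemma \ref{lem:irr}, $\cY$ is reduced of dimension $N+N'+1$,
and the points where the roots of $Q'$ are distinct modulo $\Gamma$ are dense
in it. We shall construct a holomorphic retraction $\Psi:\A\to\cY$ which
preserves $(\phi',z')$. A retract of a formally smooth algebra is formally
smooth. So $\cY$ will be smooth over the space of $(\phi',z')$, and its fiber
$\cY_0$ will be smooth of dimension $N'$.

For each coset modulo $\Gamma$ which contains a root of $Q$, choose $u_0$ and
$L$ so that the roots in this coset have the form $u_0q_3^iq_1^j$ with
$0<i,j<L$. Apply the construction above to the local ring of $\cY\times\C$ at
$(o,u_0)$ and to the elements $Q'_{i,j}$ and
$f_{i,j}=(z')^i(\phi'\eta)_{i,j}$. Then $b_{i,j}=(z')^i\beta_{i,j}$, where
$\beta$ is formed with $Q'$ and $\phi'\eta$. Poles in \eqref{omega} can come
only from $Q'_{a,b}$ with $0<a,b<L$, so the bound on the indices does not
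obstruct the pairing of terms in the proof of Proposition \ref{prop:poles}.
Hence \eqref{omega} is regular in $u$ for a dense set of points of $\cY$. Since
$\cY$ is reduced, Weierstrass division shows that the $\omega_{i,j}$ are
holomorphic.

We claim that they are unimodular. Restrict everything to the point $o$, and
let $c_{i,j}\ge0$ be the order of vanishing of $\omega_{i,j}$ at $u_0$. Put
$c_{i,j}=0$ if $i=L$ or $j=L$. Taking $\mu=\emptyset$ in \eqref{omega}, we see
that $c_{i,j}=0$ also for $i=0$ or $j=0$. Divide $Q_{i,j}$ by
$(u-u_0)^{c_{i,j}}$ and $f_{i,j}$ by $(u-u_0)^{g_{i,j}}$, where
\begin{align*}
g_{i,j}=c_{i,j}+c_{i+1,j+1}-c_{i+1,j}-c_{i,j+1}.
\end{align*}
This leaves the $b_{i,j}$ unchanged and makes all $\omega_{i,j}$ unimodular. By
Lemma \ref{lem:frames} (i) and $z\ne0$, we have $\phi_{i,j}(u_0)=0$ whenever
$g_{i,j}>0$. Suppose that $c\ne0$. In the support of $c$, ordered
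componentwise, take a maximal element $(i,j)$ and a minimal element $(i',j')$
below it. Then $g_{i,j}>0$ and $g_{i'-1,j'-1}>0$. So $\phi$ has two roots with
ratio $q_3^{i-i'+1}q_1^{j-j'+1}$, contrary to \eqref{nonres}. This proves the
claim.

Lemma \ref{lem:frames} (i) now gives matrices $B_{i,j}$ on $\cY\times\C$. One
entry of their first column is a unit. So they extend to holomorphic matrices
on $\A\times\C$ with determinant $1$ and lower left entry $f_{i,j}$. Define
$\widehat Q_{i,j}$ on $\A\times\C$ by \eqref{minor}, keeping
$\widehat Q_{i,j}=Q'_{i,j}$ for $i=L$ or $j=L$, and let $\widehat b_{i,j}$ be
the corresponding ratios. Let $\widetilde Q:\A\to\sP^\circ_k$ be the polynomial
whose roots are the points $q_3^iq_1^ju$, where $u$ runs over the zeros of
$\widehat Q_{i,j}$ near $u_0$, for all $i,j$ and all cosets. Then
$\theta^{i,j}=\widehat Q_{i,j}/\widetilde Q_{i,j}$ is a unit. On $\cY$ we have
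$\widetilde Q=Q'$ and $\theta^{i,j}=1$. By interpolation modulo
$\widetilde Q\,\widetilde Q_{1,1}$, there is a unique
$\widetilde\eta=\eta+u\rho$ with $\deg\rho<2k$ such that, near each $u_0$,
\begin{align*}
\widetilde\eta_{i,j}\equiv\eta_{i,j}\,
\frac{\theta^{i,j+1}\theta^{i+1,j}}{\theta^{i,j}\theta^{i+1,j+1}}
\mod\widetilde Q_{i,j}\widetilde Q_{i+1,j+1}\qquad(0\le i,j<L).
\end{align*}
The map $\Psi=(\widetilde Q,\phi',\widetilde\eta,z')$ is holomorphic, and it is
the identity on $\cY$.

It remains to check that $\Psi(\A)\subset\cY$. Let $\widetilde\beta$ be formed
with $\widetilde Q$ and $\phi'\widetilde\eta$. By construction,
$\widehat b_{i,j}-(z')^i\widetilde\beta_{i,j}$ is holomorphic. By Lemma
\ref{lem:frames} (ii) and \eqref{omega} with $\mu=(1)$, so is
$\widehat Q_{i,j}\sum_{n\ge0}\widehat b_{i+n,j+n}$, where the sum is over
indices less than $L$. Suppose that $\widetilde Q$ is non-degenerate. At a zero
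of $\widehat Q_{a,b}$, the sums for $(i,j)=(a-1,b-1)$ and $(a+1,b+1)$ are then
regular. Taking their difference, we find that
$\widetilde\beta_{a-1,b-1}+z'\widetilde\beta_{a,b}$ is regular there. This is
\eqref{BAE}, so $\Psi$ takes its value in $\cY$. The points where
$\widetilde Q$ is degenerate form an analytic subset of the manifold $\A$,
which is proper because it does not contain $\cY$. By continuity,
$\Psi(\A)\subset\cY$.
\end{proof}

\end{document}
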